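\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limiting return map and exact scaling of micro-chaos near sliding cycles with digital sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the dynamics near a stable sliding cycle of an $n$-dimensional Filippov system whose switching function is read at intervals $\tau\to0$. The rescaled return map converges to an affine map modulo one, and all Lyapunov exponents converge to those of a different, open-loop, linearization. In the plane the size of the attractor depends on one explicit number $\kappa$. For $\kappa>1$ and under a Lie bracket condition, the attractor fills a band of width $\tau(1+o(1))$. For $\kappa<1$ it occupies a vanishing fraction of this band and obeys no linear scaling law. Both cases occur, with positive Lyapunov exponents, in the model of Glendinning and Kowalczyk.
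\end{abstract}

\maketitle

A relay driven by a computer reads a sensor, chooses a mode, and keeps that mode until the next reading. Loops of this kind can sustain small irregular oscillations that their continuous models do not predict. Haller and St\'ep\'an \cite{HS} traced such micro-chaos to digital round-off. Glendinning and Kowalczyk \cite{GK09} found that it can be caused by the time $\tau$ between readings alone. For a planar Filippov system with a stable sliding cycle they obtained a trapping annulus and a positive Lyapunov exponent. They also confined the attractor to a band of width proportional to $\tau$, and found numerically that it has this width. In \cite{GK10} they treated more general planar systems and conjectured that the mechanism is typical in $n$ dimensions. In \cite{KG11} they linked it, for linear relay systems, to instability of the open loop, and in \cite{GKt} they reduced a sampled thermostat to a circle map. Here we find the limit as $\tau\to0$ of the return map and of the whole Lyapunov spectrum, in every dimension. This gives a criterion for the conjectured chaos. It also gives a proof of the linear scaling law, with its exact constant, for the system of \cite{GK09}, and shows that the law fails at other parameter values of the same system.

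Let $F_1$, $F_2$ be smooth vector fields on $\RR^n$, with flows $\phi_1^t$, $\phi_2^t$. Let $H$ be a smooth function whose zero set $\Sigma$ is a hyperplane, and put $\Delta=F_2-F_1$. The Filippov system follows $F_1$ where $H>0$ and $F_2$ where $H<0$. Where both fields point towards $\Sigma$, it slides along the combination $F_1+\ell\Delta$ that is tangent to $\Sigma$ \cite{Fi}. The sampled system, with readings at times $t_k=t_0+k\tau$, is
\beq\label{sys}
\dot x=F_1(x)+u_k\Delta(x),\qquad t_k\le t<t_{k+1},
\eeq
where
\beq\label{rule}
u_k=\begin{cases}0&\text{if } H(x(t_k))>\nu\tau^2,\\
1&\text{if } H(x(t_k))<-\nu\tau^2,\end{cases}
\eeq
and either value is allowed otherwise. The constant $\nu\ge0$ is a sensor tolerance. The case $\nu=0$, with any rule for ties, is the model of \cite{GK09}. Our example is the one studied there:
\beq\label{ex}
F_1=\begin{pmatrix}qx_1-\omega x_2\\ \omega x_1+qx_2\end{pmatrix},\qquad
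F_2=\begin{pmatrix}-1\\ 1\end{pmatrix},
\eeq
with $q=x_1^2+x_2^2-1$, $H=\mu-x_1$ and $\mu=1.1$. The value used in \cite{GK09} is $\omega=15$.

In general we assume that the Filippov system has a cycle $\gamma$ of period $T$ of the following kind. It leaves $\Sigma$ at $x^g=\gamma(0)$, follows $F_1$ in $H>0$ for $0<t<t_e$, and slides from $x^e=\gamma(t_e)$ back to $x^g$. On the closed sliding arc $\Gamma$ we require $\nabla H\cdot F_2>0$, and $\nabla H\cdot F_1<0$ except at $x^g$. At $x^g$ we require a visible fold: $\nabla H\cdot F_1=0$ and $F_1\cdot\nabla(F_1\cdot\nabla H)>0$. Let $\ell(t)$ be the weight of $\Delta$ along $\gamma$, with $\ell=0$ on the free arc. Two of the results need the non-resonance condition
\beq\label{nr}
\ell(t)\notin\mathbb Q\quad\text{for almost every } t\in[t_e,T].
\eeq
It holds for every analytic system, since $\ell(t_e)>0=\ell(T)$.

We use coordinates known in control theory as the regular form \cite{LU}. Since $\nabla H\cdot\Delta>0$ on $\Gamma$, each nearby point is reached from a unique $y\in\Sigma$ by following $\Delta$ for a short signed time $s$. Then $H$ has the sign of $s$, $\Delta=\partial_s$, and on writing $F_1=(f,-\lambda)$ the system becomes
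\beq\label{reg}
\dot y=f(y,s),\qquad \dot s=u-\lambda(y,s).
\eeq
Sliding is the motion $\dot y=f(y,0)$, with weight $\lambda(y,0)$. At $x^g$ we have $\lambda=0$ and $\lambda_yf<0$. Hence $L=\{y:\lambda(y,0)=0\}$ is a hypersurface of $\Sigma$ near $x^g$, and $S=\{(y,s):y\in L\}$ is transversal to $F_1$. Give $S$ coordinates $z=(\eta,s)\in\RR^{n-2}\times\RR$ centred at $x^g$. Fix a small $t_*>0$, and say that a trajectory has \emph{label} $z\in S$ when it passes through $\phi_1^{t_*}(z)$.

The Filippov orbit with label $z$ slides and then leaves $\Sigma$ at a point $R(z)\in L$. Let $\Lambda(z)=\int\lambda\,dt$, taken over this slide; it is the total time that the orbit gives to $F_2$. Both functions are smooth near $0$. We assume that $\gamma$ is stable, in the sense that the eigenvalues of $R_\eta(0)$ lie inside the unit circle. For $n=2$ this is no restriction.

Two matrices govern the sampled dynamics. The first is the $(n-1)\times(n-1)$ matrix
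\beq\label{K}
K=D(R,-\Lambda)(0).
\eeq
The second is the monodromy matrix $M$ of
\beq\label{M}
\dot Y=\big[DF_1+\ell(t)D\Delta\big](\gamma(t))\,Y,
\eeq
with eigenvalues $|m_1|\ge\dots\ge|m_n|$. The results hold for all small $\tau$. Error terms refer to $\tau\to0$, and are uniform in the trajectory and in the phase $t_0$ of the clock.

\medskip
(A) \emph{There is a closed neighbourhood $U$ of $0$ in $S$, independent of $\tau$, such that a trajectory with a label in $U$ returns forever with labels in $U$, and eventually stays within $O(\tau)$ of $\gamma$.}

\medskip
(B) \emph{Along such a trajectory let $Y(t)$ be the Jacobian with respect to the initial point, the $u_k$ being held fixed. If $s_i(t)$ is its $i$th singular value, then every limit point of $t^{-1}\log s_i(t)$ as $t\to\infty$ equals}
\[
T^{-1}\log|m_i|+o(1),\qquad i=1,\dots,n.
\]

(C) \emph{Assume (\ref{nr}). There is a constant vector $c$ such that successive labels $\tau Z$ and $\tau Z'$, with $Z$ bounded, satisfy}
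\beq\label{limit}
Z'=KZ+c+\Big(N-\frac{\Lambda(0)}{\tau}\Big)e+o(1).
\eeq
\emph{Here $e$ is the unit vector in the $s$ direction and the integer $N$ is the number of steps made with $F_2$. The last component of $Z'$ lies within $O(\tau)$ of $[0,1]$.}
\medskip

For $\nu=0$, and away from ties, $Y$ is the true derivative. So (B) says that every trajectory has a positive Lyapunov exponent if $|m_1|>1$, and only negative ones if $|m_1|<1$. In (C) the range of the last component fixes $N$, except near the discontinuity. The limit is thus a piecewise affine map, of the type that arises in \cite{HS} from round-off.

Let $A_\tau$ be the set of labels that have an infinite sequence of predecessors in $U$. Limits of trajectories obey (\ref{rule}), so $A_\tau$ is compact and contains all accumulation points of the labels of any trajectory in (A). It is the cross-section of the maximal attractor near $\gamma$. For $n=2$ the matrix $K$ is a number $\kappa$, and with $E=s/\tau$ the limit map is
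\beq\label{map}
E\mapsto\kappa E+\theta \bmod 1,\quad \theta=c-\frac{\Lambda(0)}{\tau}\bmod 1.
\eeq
We shall see that, with $J=\det(F_1,F_2)$,
\beq\label{kappa}
\kappa=\frac{J(x^g)}{J(x^e)}\exp\int_0^{t_e}\operatorname{div}F_1(\gamma(t))\,dt>0 .
\eeq
Put $\beta=\nabla H\cdot(DF_1\,F_2-DF_2\,F_1)$.

\medskip
(D) \emph{Let $n=2$ and $\kappa<1$, and assume (\ref{nr}). Then $A_\tau$ has Lebesgue measure $o(\tau)$. For fixed $\delta>0$, its diameter is $o(\tau)$ when $\delta\le\theta\le1-\kappa-\delta$, and at least $(\delta-o(1))\tau$ when $1-\kappa+\delta\le\theta\le1-\delta$.}

\medskip
(E) \emph{Let $n=2$ and $\kappa>1$, and suppose that $\beta+2\nu>0$ on $\Gamma$. For each $\eps>0$ and all small $\tau$,}
\beq\label{fill}
[\eps,1-\eps]\subset\tau^{-1}A_\tau\subset[-O(\tau),1+O(\tau)].
\eeq
\emph{If $p<\kappa(1-2\eps)$ is a positive integer, each label in $[\eps\tau,(1-\eps)\tau]$ has at least $p^j$ sequences of $j$ predecessors, any two of which differ somewhere by at least $\tau/(2\kappa)$.}
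\medskip

The offset $\theta$ is periodic in $1/\tau$. Therefore in case (D) the ratio of the diameter to $\tau$ has lower limit zero and positive upper limit. The bracket condition in (E) holds for every system once $\nu$ is large enough.

The proof has four parts. We first follow a trajectory through one slide, which gives the trapping region. We then compute the Lyapunov exponents, average the chattering to obtain the return map, and finally measure the attractor.

For the first part fix $z$ near $0$. Until (\ref{rough}) below, $t_e$, $T$ and $\ell$ refer to the Filippov orbit with label $z$. Let $(\bar y(t),0)$ be its sliding part, continued a little beyond $T$ by $\dot y=f(y,0)$, so that $\ell(t)=\lambda(\bar y(t),0)$. There is $c_0>0$ such that
\beq\label{ell}
c_0(T-t)\le\ell(t)\le1-c_0\quad\text{on }[t_e,T],
\eeq
and $\ell(t)\le-c_0(t-T)$ just after $T$.

The sampled trajectory follows $F_1$ until the first reading with $H\le\nu\tau^2$. Call its time $t_0$; then $t_e-O(\tau^2)\le t_0<t_e+\tau$. In particular $y(t_e)-\bar y(t_e)$ and $s(t_e)$ are $O(\tau^2)$. Define
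\[
\sigma=s/\tau,\quad \sigma_k=\sigma(t_k),\quad \ell_k=\ell(t_k),\quad \xi_k=\sigma_k+\ell_k .
\]
Then $-O(\tau)\le\xi_0\le\ell_0+O(\tau)$. As long as $|s|\le2\tau$, Gronwall's inequality gives $y-\bar y=O(\tau)$. So $\lambda(y,s)=\ell_k+O(\tau)$ on the $k$th step, and
\beq\label{rot}
\xi_{k+1}=\xi_k-\ell_k+u_k+O(\tau)=\sigma_k+u_k+O(\tau).
\eeq
If $u_k=1$, then $\sigma_k\le O(\tau)$, and so $\xi_k<\xi_{k+1}\le1+O(\tau)$. If $u_k=0$, then $\sigma_k\ge-O(\tau)$, and so $\xi_{k+1}\ge-O(\tau)$. In this case also $\xi_{k+1}\le\xi_k$, provided that $\ell_k$ exceeds a fixed multiple of $\tau$. By (\ref{ell}) the proviso fails for only a bounded number of steps with $t_k\le T+O(\tau)$, and each of these adds at most $O(\tau)$. Hence
\beq\label{band}
-O(\tau)\le\xi_k\le1+O(\tau)\quad\text{for } t_k\le T+O(\tau).
\eeq
Between readings $\sigma$ is affine up to $O(\tau)$. Thus $|s|\le\tau+O(\tau^2)$, and the bound $|s|\le2\tau$ is never reached.

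Let $t_{m-1}$ be the first reading after $T+C_1\tau$, with $C_1$ a large constant. During the next step $-\lambda\ge(c_0C_1-O(1))\tau$, where the $O(1)$ does not depend on $C_1$. If $u_{m-1}=0$, this lifts $H$ above $\nu\tau^2$ at $t_m$. If $u_{m-1}=1$, then $s(t_m)\ge\tau-O(\tau^2)$ by (\ref{band}), with the same conclusion. Along $F_1$ we have $\dot s>0$ at $t_m$ and $\ddot s>0$ near $x^g$. So, $t_*$ being small, the trajectory follows $F_1$ from $t_m$ until its next label $z'=(\eta',s')$.

The point $z'$ is reached from $x(t_m)$ by following $F_1$ for a signed time $O(\tau)$. On this piece, and on $[T,t_m]$, we have $\lambda=O(\tau)$ and $\dot y=f(y,0)+O(\tau)$. Let $\Pi$ be the projection of $\Sigma$ onto $L$ along the flow of $f(\cdot,0)$. Then $\eta'=\Pi(y(T))+O(\tau^2)$ and $s'=s(t_m)+O(\tau^2)$. Integrating (\ref{reg}) and using (\ref{band}),
\beq\label{exit}
\begin{gathered}
s'=N\tau-\int_{t_e}^T\lambda(y,s)\,dt+O(\tau^2),\\
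-O(\tau^2)\le s'\le\tau+O(\tau^2).
\end{gathered}
\eeq
Since $\Pi(\bar y(T))=R(z)$, we obtain in particular
\beq\label{rough}
z'=(R(z),0)+O(\tau).
\eeq
The derivative of $z\mapsto(R(z),0)$ at $0$ has spectral radius less than one. In a suitable norm we therefore have $|z'|\le\rho|z|+O(\tau)$, with $\rho<1$, on a small ball $U$. So $U$ is trapping, and the labels are eventually $O(\tau)$. The trajectory stays within $O(\tau)$ of the Filippov orbit with the same label, which proves (A).

For the second part, note that $D\Delta=0$ in the coordinates $(y,s)$. In them, both (\ref{M}) and the variational equation of (\ref{sys}) read $\dot Y=DF_1Y$, whatever the values of $u_k$. The same is true on the free arc in the original coordinates. Equation (\ref{M}) is the linearization of the time-dependent field $F_1+\ell(t)\Delta$ along its solution $\gamma$, so it transforms correctly between the two charts. Take $M$ to be based at $\gamma(t_*)$. By (A), every sufficiently late revolution takes time $T+O(\tau)$ and has Jacobian $M+O(\tau)$. No saltation matrix appears, a feature known for fixed-step simulations of discontinuous equations \cite{SA}.

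Let $B$ be a matrix of spectral radius $\rho>0$, and let $\eps>0$ be small. Any product of $j$ matrices close enough to $B$ has norm between constant multiples of $(\rho-\eps)^j$ and $(\rho+\eps)^j$. The upper bound follows from an adapted norm. For the lower bound write $v=v_1+v_2$, where $v_1$ belongs to the generalized eigenspaces of modulus $\rho$ and $v_2$ to the others. Choose norms with $|Bv_1|\ge(\rho-\eps/2)|v_1|$ and $|Bv_2|\le(\rho-\eps)|v_2|$. Matrices close to $B$ preserve the cone $|v_2|\le|v_1|$, and in it they multiply $|v_1|$ by at least $\rho-\eps$. Apply this to $B=\wedge^iM$, whose spectral radius is $|m_1\cdots m_i|$. As $\|\wedge^iY\|=s_1\cdots s_i$, comparison of $i$ with $i-1$ gives (B).

These two arguments treat one arc at a time. They therefore extend to a hyperbolic attracting cycle with finitely many slides of the above type and transversal crossings, if $\ell=1$ on free arcs of $F_2$. A slide entered from $H<0$ starts with $\ell_0-O(\tau)\le\xi_0\le1+O(\tau)$, so (\ref{band}) holds again. A slide left towards $H<0$ is covered by exchanging the fields and changing the sign of $H$. At a crossing there is one switch, displaced in time by $O(\tau)$, which changes the state and the Jacobian by $O(\tau)$.

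For the third part let $z=\tau Z$ with $Z$ bounded. The Filippov orbit with label $z$ is then within $O(\tau)$ of $\gamma$, and all coefficients may be evaluated on $\gamma$. The deviation $v=(y-\bar y)/\tau$ obeys
\[
\dot v=f_yv+f_s\sigma+O(\tau),\qquad v(t_e)=O(\tau).
\]
Let $\Phi(t,t')$ be the fundamental matrix of $\dot v=f_yv$. Expand $\Pi(y(T))$ and the integral in (\ref{exit}) about $(\bar y,0)$, and use variation of constants. The result is
\beq\label{fine}
z'=\big(R(z),N\tau-\Lambda(z)\big)+\tau\!\int_{t_e}^T\!P\sigma\,dt+O(\tau^2),
\eeq
where $P=(P_1,P_2)$ is the smooth function
\begin{align*}
P_1(t)&=D\Pi\,\Phi(T,t)f_s(t),\\
P_2(t)&=-\lambda_s(t)-\int_t^T\lambda_y(t')\Phi(t',t)f_s(t)\,dt'.
\end{align*}

It remains to average $\sigma$. Modulo one, (\ref{rot}) is a rotation through a slowly varying angle. The same recursion describes a first-order sigma-delta quantizer, where uniform distribution of the state was exploited by G\"unt\"urk \cite{Gu}. Here the angle also depends on the past through the $O(\tau)$ term, so we give a direct argument. Fix an integer $h\ne0$ and put $w_k=\exp(2\pi ih\xi_k)$. Then
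\[
w_{k+1}-w_k=\big(e^{-2\pi ih\ell(t_k)}-1\big)w_k+O(\tau).
\]
Let $\chi$ be a smooth function with compact support in the open set $\{t\in(t_e,T):h\ell(t)\notin\ZZ\}$. The function $g=\chi/(e^{-2\pi ih\ell}-1)$ is smooth, and summation by parts gives
\[
\tau\sum_k\chi(t_k)w_k=\tau\sum_kg(t_k)(w_{k+1}-w_k)+O(\tau)=O(\tau).
\]
By (\ref{nr}) such functions $\chi$ are dense in $L^1[t_e,T]$. Hence the left side tends to zero for every continuous $\chi$. By Weyl's criterion the points $(t_k,\xi_k\bmod1)$, each with mass $\tau$, converge to Lebesgue measure on $[t_e,T]\times\RR/\ZZ$. All these estimates are uniform in the trajectory.

By (\ref{band}), $\xi_k$ equals its fractional part unless it is within $O(\tau)$ of an integer, and this happens for a vanishing proportion of the $k$. Therefore $\tau\sum P(t_k)\xi_k\to\frac12\int P\,dt$. Since $\sigma$ is affine on each step up to $O(\tau)$,
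\begin{align}
\int_{t_e}^TP\sigma\,dt&=\tau\sum_kP(t_k)(\xi_k-\ell_k)+O(\tau)\nonumber\\
&\to\int_{t_e}^TP(t)\big(\tfrac12-\ell(t)\big)\,dt=:c. \label{c}
\end{align}
Divide (\ref{fine}) by $\tau$ and expand $R$ and $\Lambda$ at $0$. This gives (\ref{limit}), and the range of the last component is given by (\ref{exit}). Thus (C) is proved.

For the fourth part let $n=2$, so that labels are values of $s$. For $x$ near $x^e$ let $\Psi(x)$ be the label of the backward $F_1$-orbit of $x$. Then $F_1\cdot\nabla\Psi=0$. Along a slide, $\Psi$ changes at the rate $\lambda\,F_2\cdot\nabla\Psi$, while the time still to be given to $F_2$ changes at the rate $-\lambda$. Hence
\beq\label{psi}
\kappa=-\Lambda'(0)=1/(F_2\cdot\nabla\Psi)(x^e).
\eeq
Continue $\Psi$ backwards along the free arc as a first integral of $F_1$. Its differential is a multiple $a\det(F_1,\cdot)$, and by Liouville's formula $a\exp\int\operatorname{div}F_1\,dt$ is constant along the arc. We have $F_2\cdot\nabla\Psi=aJ$, and at $x^g$ this equals $\Delta\cdot\nabla s=1$. Formula (\ref{kappa}) follows. On $\Gamma$, $J$ is $f$ times the Jacobian of the chart, and $f\ne0$. So $J$ has constant sign there and $\kappa>0$.

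Suppose that $\kappa<1$. By (A) and (C), the rescaled labels of the attractor form pseudo-orbits of (\ref{map}) in $I_0=[-\eps,1+\eps]$, with errors at most $\eps$ modulo one, where $\eps\to0$ with $\tau$. Let $I_j$ be the set of endpoints of such pseudo-orbits of length $j$. It is a union of at most $4^j$ intervals, and its measure satisfies
\[
|I_{j+1}|\le\kappa|I_j|+2\eps4^j+2\eps .
\]
Since $\tau^{-1}A_\tau\subset I_j$, we get $\limsup|A_\tau|/\tau\le\kappa^j$ for every $j$. So $|A_\tau|=o(\tau)$.

If $\delta\le\theta\le1-\kappa-\delta$, then $\kappa E+\theta\in[\delta,1-\delta]$ for all $E\in[0,1]$. No reduction modulo one takes place, and $E'=\kappa E+\theta+o(1)$. Every point of $\tau^{-1}A_\tau$ is then $\theta/(1-\kappa)+o(1)$. If $1-\kappa+\delta\le\theta\le1-\delta$, then $\kappa E+\theta-E\in[\delta,1-\delta]$ for all $E\in[0,1]$. Successive labels then differ by at least $(\delta-o(1))\tau$. This proves (D).

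Suppose now that $\kappa>1$ and $\beta+2\nu>0$ on $\Gamma$. The outer inclusion in (\ref{fill}) comes from (\ref{exit}). The inner one does not follow from (\ref{map}), because the true return map is discontinuous on finer scales and its image could have gaps. We construct backward trajectories instead. Near $\Gamma$ define
\[
X=\{x:\ H(\phi_1^{-\tau}x)>-\nu\tau^2,\ \ H(\phi_2^{-\tau}x)<\nu\tau^2\}.
\]
Points of $X$ have $|s|\le2\tau$. If $x\in X$, both $x_{(1)}=\phi_1^{-\tau}x$ and $x_{(2)}=\phi_2^{-\tau}x$ are admissible as the preceding reading, and for $\nu=0$ neither is a tie.

We claim that at least one of them is again in $X$, provided that $\nabla H\cdot F_1<0<\nabla H\cdot F_2$ on the backward orbits of $x$ for a time $2\tau$. Under this proviso
\[
H(\phi_1^{-\tau}x_{(1)})>-\nu\tau^2,\qquad H(\phi_2^{-\tau}x_{(2)})<\nu\tau^2 .
\]
So if neither point is in $X$, then $H(\phi_2^{-\tau}x_{(1)})\ge\nu\tau^2$ and $H(\phi_1^{-\tau}x_{(2)})\le-\nu\tau^2$. This contradicts the commutator expansion
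\begin{multline*}
H(\phi_1^{-\tau}\phi_2^{-\tau}x)-H(\phi_2^{-\tau}\phi_1^{-\tau}x)\\
=\beta(x)\tau^2+O(\tau^3)>-2\nu\tau^2 .
\end{multline*}

We may assume that $\kappa(1-2\eps)>1$. Take any label $\tau E'$ with $E'\in[\eps,1-\eps]$, and any phase of the clock. Follow $F_1$ backwards to the first reading that precedes $S$ by at least $C_2\tau$, with $C_2$ large. This is admissible, because $s\ge\tau E'-O(\tau^2)>0$ on the way. At that reading $s=\tau E'+O(\tau^2)$ and $\lambda=O(\tau)$, so the point is in $X$. Now apply the claim repeatedly. While the readings are in $X$, Gronwall's inequality keeps $y$ within $O(\tau)$ of the backward sliding solution. By (\ref{ell}) the proviso then holds if $C_2$ is large enough. We can thus continue in $X$ to a fixed small distance beyond $x^e$.

Near $x^e$, $\Psi$ has a positive derivative along the sliding flow. So along our backward sequence $\Psi/\tau$ passes, in bounded steps, from values of order $1/\tau$ to values of order $-1/\tau$. When it is bounded, the reading is within $O(\tau)$ of $x^e$. There a backward step with $F_1$ leaves it unchanged, and by (\ref{psi}) a backward step with $F_2$ lowers it by $1/\kappa+o(1)$. Hence it takes at least $p$ values in $[\eps,1-\eps]$, spaced by $1/\kappa+o(1)$.

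From a reading with one of these values $E$, follow $F_1$ backwards. The first step is admissible because the point is in $X$. The later steps are admissible because $H$ increases backwards near $x^e$ and is positive on the free arc. We arrive at the label $\tau E$, which is therefore a predecessor of $\tau E'$. The construction can be repeated indefinitely, with at least $p$ choices each time. This proves (E).

Liouville's formula transfers the size to other sections. In case (E), on a section through $\gamma(t)$, $0<t<t_e$, with unit tangent $d$, the attractor has width
\beq\label{width}
W=\tau\,\frac{|J(x^g)|\exp\int_0^t\operatorname{div}F_1\,dt'}{|\det(F_1(\gamma(t)),d)|}+o(\tau).
\eeq

We now apply the results to (\ref{ex}), with $\nu=0$ and any $\omega\ge15$. At a point $(\mu,x_2)\in\Sigma$,
\begin{gather*}
\nabla H\cdot F_2=1,\qquad \nabla H\cdot F_1=\omega x_2-\mu q,\\
J=q(\mu+x_2)+\omega(\mu-x_2),\\
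\beta=q+2\mu(\mu-x_2)+\omega .
\end{gather*}
The smaller root $x_2^g$ of $\mu q=\omega x_2$ lies in $(0,0.016)$. It is a visible fold, and $\nabla H\cdot F_1<0$ below it. For $|x_2|<\mu$ we have $J>0$, so sliding is upwards, and $\beta>0$.

In polar coordinates $F_1$ is $\dot r=rq$, $\dot\psi=\omega$. Hence $1-r^{-2}$ grows like $e^{2t}$, from a value between $0.1735$ and $0.174$ at $x^g$. Since $e^{4\pi/15}<2.32$, we have $1.21<r^2<1.68$ during one turn. The derivative of $\log|x_1|$ is $q-\omega\tan\psi$. It vanishes at $x^g$ and decreases while $\psi<\pi/2$, because $2r^2q<\omega^2$. It is positive for $3\pi/2<\psi<2\pi$, where $x_1$ rises from $0$ to $r>\mu$. So the orbit first returns to $\Sigma$ in this last quadrant, transversally, with $-0.69<x_2^e<0$. The polar angles of $x^g$ and $x^e$ are within $0.015$ of $0$ and $0.57$ of $2\pi$, so
\[
5.69/\omega<t_e<2\pi/\omega .
\]
The cycle thus exists and satisfies our assumptions, including (\ref{nr}) and $\beta>0$ on $\Gamma$.

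The symmetric part of $DF_1$ is $qI+2xx^{\mathsf T}\ge0.21\,I$ on $\gamma$, and $DF_2=0$. Hence $|m_2|\ge e^{0.21t_e}>1$. By (B), \emph{both} Lyapunov exponents of every trajectory near $\gamma$ are positive for small $\tau$. Also $\operatorname{div}F_1=4r^2-2$ is the logarithmic derivative of $V=r^2q$ along $F_1$, so
\[
\kappa=\frac{J(x^g)V(x^e)}{J(x^e)V(x^g)} .
\]

For $\omega=15$ we have $1-r^{-2}>0.1735\,e^{0.758}>0.37$ at $x^e$. This gives $V(x^e)>0.93$. The bounds above also give $V(x^g)<0.255$, $J(x^g)>16.4$ and $J(x^e)<27.6$. Therefore $\kappa>2.1$, and (E) applies with $p=2$. The attractor fills its band, and it has entropy at least $\log2$ per revolution at a resolution comparable with its width. On the negative $x_1$ axis, which $\gamma$ meets at radius $r_1$, (\ref{width}) gives
\[
\lim_{\tau\to0}\frac W\tau=\frac{J(x^g)\,r_1(r_1^2-1)}{\omega V(x^g)} .
\]
With $x_2^g\approx0.0154$ and $r_1\approx1.1653$ this is about $1.80$, close to the approximate prediction $1.8084$ of \cite{GK09}.

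For $\omega\ge1000$ the conclusion is different. Since $(r^2)\dot{}=2r^2q\ge0.508$, we have $(x_2^e)^2\ge0.508\,t_e$, and so $|x_2^e|>1.7/\sqrt\omega$. Moreover $J(x^e)\ge\omega(\mu+|x_2^e|)$, $J(x^g)\le\omega\mu+0.24$, and the integral in (\ref{kappa}) is less than $29.7/\omega$. Thus
\[
\log\kappa<\frac{30}{\omega}-\log\Big(1+\frac{1.5}{\sqrt\omega}\Big)<0,
\]
and (D) applies. Both Lyapunov exponents are positive, yet the width of the attractor is $o(\tau)$ on a set of values of $1/\tau$ of positive density.

To conclude, sampling acts on a sliding cycle through two different linearizations. The matrix $M$ describes perturbations too small to alter any decision of the controller, and it fixes the Lyapunov exponents. The matrix $K$ describes perturbations of order $\tau$, which change the number of steps given to each field, and it fixes the return map on that scale. Expansion by $M$ produces micro-chaos in every dimension, but it does not imply a linear scaling law. We have not treated the borderline cases $|m_1|=1$ and $\kappa=1$, or the size of the attractor when $\kappa>1$, $\nu=0$ and the bracket condition fails. Statement (E) concerns the maximal attractor, and does not assert that a single typical trajectory fills it.

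Other imperfections of a switch also create small-scale chaos. Bonet and Seara \cite{BS} obtained a discontinuous chaotic interval map from hysteresis near a planar grazing-sliding bifurcation, and fast stable subsystems can have a similar effect \cite{SK,KS}. Under hysteresis the planar return map is exactly one-dimensional. Under sampling the phase of the clock is a further state variable, and an interval map appears only in the limit. For the interpretation of data, this means that the slope of a measured return map and the Lyapunov exponents of a sampled loop are separate quantities, to be computed from (\ref{K}) and (\ref{M}) respectively.

\end{document}
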